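\documentclass[10pt]{amsart}

\usepackage[colorlinks]{hyperref}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Umin}{\mathcal{U}_{min}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Triple transition pseudo-probabilities and the norm]{Preservers of triple transition pseudo-probabilities through the norm: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Peralta's theorem that a bijection between the sets of minimal tripotents of two atomic JBW$^*$-triples which preserves triple transition pseudo-probabilities preserves orthogonality in both directions and extends to a triple isomorphism. The proof rests on the fact that pure atoms compute the norm. It follows that two minimal tripotents $e,v$ are orthogonal exactly when $|TTP(e,w)|+|TTP(v,w)|\leq 1$ for every minimal tripotent $w$, and that the whole triple is isometric to the weak$^*$-closed span of the bounded functions $TTP(e,\cdot)$. The same method proves the companion Tingley type theorem for surjective isometries between sets of minimal tripotents. Cartan factors, grids and distinctions by rank play no role.
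\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

According to Wigner's theorem \cite{Wig31}, a bijection of the rank-one projections on a complex Hilbert space $H$ which leaves the transition probabilities $\tr(pq)$ unchanged is implemented by a unitary or an antiunitary operator. L. Moln\'ar \cite[Theorem 2]{Mol02} found a counterpart for rank-one partial isometries: a bijection of these which leaves the numbers $\tr(v^*e)$ unchanged is the restriction of a surjective linear isometry of $B(H)$.\smallskip

Moln\'ar's hypothesis makes sense in any JBW$^*$-triple $M$, where the set $\Umin(M)$ of minimal tripotents takes the place of the rank-one partial isometries. Each $v\in\Umin(M)$ supports one pure atom $\varphi_v\in M_*$, and A.M. Peralta \cite{PeTTP} called
$$TTP(e,v)=\varphi_v(e)\qquad (e,v\in\Umin(M))$$
the \emph{triple transition pseudo-probability} from $e$ to $v$. After settling the cases of spin factors and type 1 Cartan factors in \cite{PeTTP}, he obtained the general result.

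\begin{theorem}\label{t Peralta}{\rm\cite[Theorem 3.2 and Corollary 3.3]{Pe23}}
Let $M$ and $N$ be atomic JBW$^*$-triples, and let $\Phi:\Umin(M)\to\Umin(N)$ be a bijection such that
\begin{equation}\label{eq hypothesis}
TTP(\Phi(e),\Phi(v))=TTP(e,v)\qquad (e,v\in\Umin(M)).
\end{equation}
Then $\Phi$ preserves orthogonality in both directions, and it has a unique extension to a complex-linear {\rm(}isometric{\rm)} triple isomorphism of $M$ onto $N$.
\end{theorem}

The obstacle is that $TTP(e,v)=0$ does not force $e\perp v$, as two matrix units in the same row show. The only proof we know of overcomes it in four steps. First $\Phi$ is extended linearly to the span of the minimal tripotents \cite[Theorem 2.3]{PeTTP}. Next it is shown to preserve collinearity, and then orthogonality \cite[Proposition 3.1 and Theorem 3.2]{Pe23}. Both of these steps decompose the triples into Cartan factors and treat separately factors of rank one, quadrangles and trangles, using the description of pairs of minimal tripotents in \cite[Lemma 3.10]{FP18}. Finally, \cite[Corollary 2.5]{PeTTP} extends an orthogonality preserving $\Phi$ to all of $M$.\smallskip

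In this note we use none of those results. We look at the norm first, and the algebraic relations follow from it. The norm of an atomic JBW$^*$-triple is given by
$$\|x\|=\sup\{|\varphi_w(x)|:w\in\Umin(M)\}$$
(Proposition \ref{p norming}). For $x=e+\lambda v$, this formula turns orthogonality into an inequality between pseudo-probabilities (Theorem \ref{t orthogonality}). For general $x$, it identifies $M$ with a subspace of $\ell_\infty(\Umin(M))$ which depends only on the function $TTP$ (Theorem \ref{t extension}). Together these two theorems are Theorem \ref{t Peralta}.\smallskip

The second theorem of \cite{Pe23} is of Tingley type: a surjective isometry from $\Umin(M)$ onto $\Umin(N)$ extends to a real-linear isometry. We obtain it by taking real parts in the same argument (Theorem \ref{t Tingley}).\smallskip

Several of the ideas have precedents. N.P. Landsman \cite{Lan97} reconstructs the observables of a quantum system from the span of its transition probability functions. In the proof of \cite[Theorem 3.2(b)]{LNW16}, C.-W. Leung, C.-K. Ng and N.-C. Wong show that a linear map between self-adjoint parts of von Neumann algebras is isometric because it matches their normal states. Their argument starts from the preservation of orthogonality, which is immediate in that setting. The metric description of orthogonality to a tripotent is known \cite[(6), p.~360]{FMP12}, and we claim no novelty for Lemma \ref{l minimal} or Proposition \ref{p norming}. Our contribution is the observation that these ideas suffice for Theorem \ref{t Peralta}.

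\section{Background and known results}

A \emph{JB$^*$-triple} \cite{Ka83} is a complex Banach space $E$ with a continuous product $\{\cdot,\cdot,\cdot\}$, conjugate-linear in the middle variable and symmetric bilinear in the other two, subject to the following conditions. With $L(a,b)x=\{a,b,x\}$, the \emph{Jordan identity}
$$L(a,b)\{x,y,z\}=\{L(a,b)x,y,z\}-\{x,L(b,a)y,z\}+\{x,y,L(a,b)z\}$$
holds, each $L(a,a)$ is hermitian with non-negative spectrum, and $\|\{a,a,a\}\|=\|a\|^3$. The operators $Q(a)x=\{a,x,a\}$ satisfy the \emph{fundamental formula} $Q(Q(y)a)=Q(y)Q(a)Q(y)$. The closed subtriple $E_x$ generated by $x\neq0$ is isomorphic to $C_0(\Omega)$, where $\|x\|\in\Omega\subseteq(0,\|x\|]$ and $x$ corresponds to the identity function \cite[Corollary 1.15]{Ka83}. We write $x^{[3]}=\{x,x,x\}$ and $x^{[5]}=\{x,x,x^{[3]}\}$, and $\TT$ is the unit circle.\smallskip

A \emph{tripotent} is an element $u$ with $u^{[3]}=u$. It splits $E$ into the \emph{Peirce subspaces} $E_k(u)=\ker(L(u,u)-\frac k2)$, $k=0,1,2$, with projections $P_k(u)$. One has $P_2(u)=Q(u)^2$ and $E_2(u)=Q(u)E$. The latter space is a JB$^*$-algebra with unit $u$, product $a\circ b=\{a,u,b\}$ and involution $a^*=Q(u)a$, in which $\{a,a,u\}=a\circ a^*$. Tripotents $u,v$ are \emph{orthogonal}, $u\perp v$, if $v\in E_0(u)$. This relation is symmetric, and every tripotent of $E_2(u)$ is orthogonal to every tripotent of $E_0(u)$. We write $e\leq u$ when $u-e$ is a tripotent orthogonal to $e$, or equivalently when $e$ is a projection of $E_2(u)$. A tripotent $e\neq0$ is \emph{minimal} if $E_2(e)=\CC e$. All of this can be found in \cite{Chu12,FR85}.\smallskip

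A \emph{JBW$^*$-triple} is a JB$^*$-triple $M$ with a predual $M_*$. Its product is separately weak$^*$ continuous \cite{BT86}. It is \emph{atomic} if $\Umin(M)$ has weak$^*$-dense linear span. (These are the $\ell_\infty$-sums of Cartan factors \cite{FR86}, but we work only with the definition.) We quote four classical facts, in which $M$ is any JBW$^*$-triple.

\begin{enumerate}[(F1)]
\item \cite[Lemmas 1.3 and 1.6]{FR85} Let $u$ be a tripotent. Then $\|x+y\|=\max\{\|x\|,\|y\|\}$ for $x\in M_2(u)$ and $y\in M_0(u)$. If $\|x\|=1$ and $P_2(u)x=u$, then $P_1(u)x=0$.
\item \cite[Propositions 1 and 4]{FR85} For $e\in\Umin(M)$, the equation $P_2(e)x=\varphi_e(x)e$ defines a norm-one functional $\varphi_e\in M_*$, the \emph{pure atom} of $e$. It is the only functional in the closed unit ball of $M^*$ with value $1$ at $e$, and the map $e\mapsto\varphi_e$ is injective.
\item \cite[Lemma 3.11]{Ho87} The finite linear combinations of mutually orthogonal tripotents are norm dense in $M$.
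\item \cite[Proposition 5.5]{Ka83} A linear bijection between JB$^*$-triples is an isometry if and only if it is a triple isomorphism.
\end{enumerate}

The next lemma is well known (cf. \cite[p.~200]{Ka97}). We include a proof to make clear that no structure theory is needed for it.

\begin{lemma}\label{l minimal}
Every non-zero tripotent $u$ in an atomic JBW$^*$-triple $M$ majorizes a minimal tripotent.
\end{lemma}

\begin{proof}
Let $R=\{a\in M:Q(a)M\subseteq\CC a\}$. This set contains $\Umin(M)$, and by the fundamental formula it is invariant under every $Q(y)$. If $0\neq a\in R$, then $a^{[3]}\in\CC a$, so $a/\|a\|$ is a tripotent, necessarily minimal.\smallskip

The weak$^*$ continuous map $P_2(u)=Q(u)^2$ cannot vanish on $\Umin(M)$. Hence $M_2(u)$ contains a minimal tripotent $w$ of $M$. The two elements
$$Q(u\pm w)w=w+w^*\pm2\,w\circ w^*$$
lie in $R$ and are self-adjoint in $M_2(u)$. Their difference $4\{w,w,u\}$ is non-zero because $w\not\perp u$, so one of them, say $b$, is non-zero. Since $b\in R$, we have $b\circ b=Q(b)u=\mu b$, and $\mu$ is real and non-zero because $b$ is self-adjoint. Thus $b/\mu$ is a non-zero projection of $M_2(u)$ belonging to $R$.
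\end{proof}

\section{Main result}

From now on $M$ and $N$ are atomic JBW$^*$-triples. We begin by computing the norm.

\begin{proposition}\label{p norming}
For every $x\in M$ we have $\|x\|=\sup\{|\varphi_w(x)|:w\in\Umin(M)\}$.
\end{proposition}

\begin{proof}
The right-hand side is a seminorm dominated by the norm, so it is continuous. By (F3) we may therefore assume that $x=\sum_{k=1}^n\lambda_ku_k$, with mutually orthogonal non-zero tripotents $u_k$ and $|\lambda_1|=\max_k|\lambda_k|$. Then $\|x\|=|\lambda_1|$ by (F1). Take a minimal tripotent $w\leq u_1$. It is orthogonal to $u_1-w,u_2,\dots,u_n$. Hence $x-\lambda_1w\in M_0(w)$, and $\varphi_w(x)=\lambda_1$.
\end{proof}

Orthogonality can now be read off from the pseudo-probabilities, provided that we test against a third minimal tripotent.

\begin{theorem}\label{t orthogonality}
Two minimal tripotents $e,v\in M$ are orthogonal if and only if
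\begin{equation}\label{eq criterion}
|TTP(e,w)|+|TTP(v,w)|\leq1\quad\hbox{for all } w\in\Umin(M).
\end{equation}
Consequently, a bijection $\Phi:\Umin(M)\to\Umin(N)$ satisfying \eqref{eq hypothesis} preserves orthogonality in both directions.
\end{theorem}

\begin{proof}
The sum in \eqref{eq criterion} equals $\max_{\lambda\in\TT}|\varphi_w(e+\lambda v)|$. By Proposition \ref{p norming}, condition \eqref{eq criterion} thus says that $\|e+\lambda v\|\leq1$ for all $\lambda\in\TT$. By (F1), this is true when $e\perp v$.\smallskip

Conversely, assume \eqref{eq criterion}. The choice $w=e$ gives $P_2(e)v=0$. So $P_2(e)(e+v)=e$ and $\|e+v\|=1$, and (F1) yields $P_1(e)v=P_1(e)(e+v)=0$. Therefore $v\in M_0(e)$.\smallskip

Finally, if $\Phi$ is a bijection satisfying \eqref{eq hypothesis}, then \eqref{eq criterion} holds for $e,v$ in $M$ exactly when it holds for $\Phi(e),\Phi(v)$ in $N$.
\end{proof}

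The same proposition produces the extension, on the whole of $M$ at once.

\begin{theorem}\label{t extension}
Every bijection $\Phi:\Umin(M)\to\Umin(N)$ satisfying \eqref{eq hypothesis} extends uniquely to a complex-linear isometric triple isomorphism of $M$ onto $N$.
\end{theorem}

\begin{proof}
Put $I=\Umin(M)$ and define linear maps $J:M\to\ell_\infty(I)$ and $K:N\to\ell_\infty(I)$ by
$$(Jx)(w)=\varphi_w(x),\qquad (Ky)(w)=\varphi_{\Phi(w)}(y)\qquad(w\in I).$$
Since $\Phi$ is onto, Proposition \ref{p norming} shows that both are isometries. Both are weak$^*$ continuous, being the adjoints of the contractions $\ell_1(I)\to M_*$ and $\ell_1(I)\to N_*$ which send the unit vector at $w$ to $\varphi_w$ and to $\varphi_{\Phi(w)}$. The closed unit balls of $J(M)$ and $K(N)$ are thus weak$^*$ compact, so these two subspaces are weak$^*$ closed by the Krein--\v{S}mulian theorem. As $M$ and $N$ are atomic and $\Phi$ is onto, it follows that
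$$J(M)=\overline{\operatorname{span}}^{\,w^*}\{Je:e\in I\},\qquad K(N)=\overline{\operatorname{span}}^{\,w^*}\{K\Phi(e):e\in I\}.$$
Hypothesis \eqref{eq hypothesis} says precisely that $Je=K\Phi(e)$ for all $e\in I$. Hence $J(M)=K(N)$, and $T=K^{-1}J$ is a linear isometry of $M$ onto $N$ extending $\Phi$. By (F4) it is a triple isomorphism.\smallskip

If $S:M\to N$ is any linear contraction extending $\Phi$, then $\varphi_{\Phi(w)}\circ S$ has norm at most one and takes the value $1$ at $w$. By (F2) it equals $\varphi_w$. Thus $KS=J$, that is, $S=T$.
\end{proof}

This completes the proof of Theorem \ref{t Peralta}. In particular $\Phi$ preserves distances, which is \cite[Corollary 3.4]{Pe23}. Theorem \ref{t orthogonality} was not used in the last proof, so Theorem \ref{t extension} gives a second proof that $\Phi$ preserves orthogonality.

\begin{remark}{\rm
Theorem \ref{t orthogonality} can take the place of Kaup's theorem (F4) in showing that $T$ preserves triple products, by a familiar argument (compare \cite[Proposition 2.2(b)]{LNW16}). An orthogonal family of tripotents is weak$^*$ summable to a tripotent majorizing its members \cite[Corollary 3.13]{Ho87}. By Lemma \ref{l minimal} and Zorn's lemma, every tripotent of $M$ is such a sum of minimal ones. The map $T=K^{-1}J$ is weak$^*$ continuous on bounded sets, so by Theorem \ref{t orthogonality} it sends orthogonal tripotents to orthogonal tripotents. Then $T(x^{[3]})=(Tx)^{[3]}$ on the dense set in (F3), hence everywhere, and polarization finishes the argument.}
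\end{remark}

\begin{remark}{\rm
Surjectivity cannot be omitted. Let $M=M_2(\CC)$, and let $N$ be the same vector space regarded as a Hilbert space, and so as a JBW$^*$-triple, with $\langle x,y\rangle=\tr(y^*x)$. The minimal tripotents of $N$ are its unit vectors, and $TTP(e,v)=\tr(v^*e)$ in both triples. The inclusion $\Umin(M)\subset\Umin(N)$ therefore satisfies \eqref{eq hypothesis}, yet $N$ contains no pair of orthogonal minimal tripotents.}
\end{remark}

We turn to the Tingley type theorem. What is needed in addition is that distances determine the real part of $TTP$. The identity below can be deduced from the distance formula of F.J. Fern\'andez-Polo and Peralta \cite[Proposition 3.3]{FP18}, which is the tool used for this purpose in \cite{Pe23}. We derive it from the Jordan identity and the symmetry $\varphi_v(e)=\overline{\varphi_e(v)}$ \cite[Lemma 2.2]{FR85}.

\begin{lemma}\label{l real part}
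Let $e,v\in\Umin(M)$, $s=\|e+v\|^2$ and $t=\|e-v\|^2$. Then
$$\re TTP(v,e)=\frac{(s-t)(s+t-2)}{2(s+t)}.$$
\end{lemma}

\begin{proof}
The formula is clear for $v=\pm e$, so assume $v\neq\pm e$. Put $x=e+v$, $\alpha=\varphi_e(v)$, $\beta=1+\overline\alpha$, and
$$c_1=1+|\alpha|^2-2\,\overline{\varphi_e\{v,v,e\}},\qquad c_2=1+|\alpha|^2-2\,\overline{\varphi_v\{e,e,v\}}.$$
Consider the commutative bilinear product $y\cdot z=\{y,x,z\}$. Since $Q(e)y=\overline{\varphi_e(y)}\,e$, and likewise for $v$, we have $e\cdot e=\beta e$ and $v\cdot v=\overline\beta v$. From $Q(x)v=\overline\alpha e+2\{v,v,e\}+v$ we get $Q(e)Q(x)v=(|\beta|^2-c_1)e$. The Jordan identity for $L(v,x)\{e,x,e\}$ reads $v\cdot(e\cdot e)=2\,e\cdot(e\cdot v)-Q(e)Q(x)v$. Together with the identity obtained by exchanging $e$ and $v$, this gives
$$2\,e\cdot(e\cdot v)=\beta\,e\cdot v+(|\beta|^2-c_1)e,\qquad 2\,v\cdot(e\cdot v)=\overline\beta\,e\cdot v+(|\beta|^2-c_2)v.$$
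Multiplying $x^{[3]}=x\cdot x=\beta e+\overline\beta v+2\,e\cdot v$ by $x$, we arrive at
\begin{equation}\label{eq quintic}
x^{[5]}-2(1+\re\alpha)\,x^{[3]}+c_1e+c_2v=0.
\end{equation}

Suppose that $c_1\neq c_2$. Then \eqref{eq quintic} and $x=e+v$ place $e$ and $v$ in $M_x\cong C_0(\Omega)$. Minimal tripotents of $C_0(\Omega)$ are supported at single points, so $e$ and $v$ are proportional or orthogonal. But $c_1=c_2=0$ in the first case and $c_1=c_2=1$ in the second, a contradiction.\smallskip

Hence $c_1e+c_2v=c_1x$. Evaluate \eqref{eq quintic} at the point $\|x\|\in\Omega$, and then do the same with $-v$ in place of $v$, which changes the sign of $\alpha$ and leaves $c_1$ unchanged. We obtain
$$s^2-2(1+\re\alpha)s+c_1=0,\qquad t^2-2(1-\re\alpha)t+c_1=0.$$
Subtracting these equations gives the formula.
\end{proof}

\begin{theorem}\label{t Tingley}{\rm\cite[Theorem 3.8]{Pe23}}
Every surjective isometry $\Delta:\Umin(M)\to\Umin(N)$ extends uniquely to a real-linear isometry from $M$ into $N$, and this extension is surjective.
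\end{theorem}

\begin{proof}
If $e,v$ are minimal tripotents with $\|e-v\|=2$, then some norm-one functional takes the value $1$ at both $e$ and $-v$, and so $v=-e$ by (F2). It follows that $\Delta(-e)=-\Delta(e)$. Therefore $\|\Delta(e)\pm\Delta(v)\|=\|e\pm v\|$ for all $e,v\in\Umin(M)$, and $\Delta$ preserves $\re TTP$ by Lemma \ref{l real part}.\smallskip

Now argue as in Theorem \ref{t extension}, with the real space $\ell_\infty(I,\mathbb{R})$ and the real-linear maps
$$(Jx)(w)=\re\varphi_w(x),\qquad (Ky)(w)=\re\varphi_{\Delta(w)}(y).$$
They are weak$^*$ continuous as before, and they are isometries because $\varphi_{\lambda w}=\overline\lambda\varphi_w$ for $\lambda\in\TT$. The real and complex spans of the minimal tripotents coincide, and $Je=K\Delta(e)$ for all $e\in I$. So again $J(M)=K(N)$, and $K^{-1}J$ is a real-linear isometry of $M$ onto $N$ extending $\Delta$.\smallskip

If $S$ is any real-linear contraction extending $\Delta$, then $\re\varphi_{\Delta(w)}\circ S$ is the real part of a complex functional of norm at most one with value $1$ at $w$. That functional is $\varphi_w$ by (F2), whence $KS=J$.
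\end{proof}

\begin{thebibliography}{99}

\bibitem{BT86} T. Barton, R.M. Timoney, Weak$^*$-continuity of Jordan triple products and applications, \emph{Math. Scand.} \textbf{59}, 177--191 (1986).

\bibitem{Chu12} C.-H. Chu, \emph{Jordan structures in geometry and analysis}, Cambridge University Press, Cambridge, 2012.

\bibitem{FMP12} F.J. Fern\'andez-Polo, J. Mart\'{\i}nez, A.M. Peralta, Contractive perturbations in JB$^*$-triples, \emph{J. London Math. Soc. (2)} \textbf{85}, 349--364 (2012).

\bibitem{FP18} F.J. Fern\'andez-Polo, A.M. Peralta, Low rank compact operators and Tingley's problem, \emph{Adv. Math.} \textbf{338}, 1--40 (2018).

\bibitem{FR85} Y. Friedman, B. Russo, Structure of the predual of a JBW$^*$-triple, \emph{J. Reine Angew. Math.} \textbf{356}, 67--89 (1985).

\bibitem{FR86} Y. Friedman, B. Russo, The Gelfand--Naimark theorem for JB$^*$-triples, \emph{Duke Math. J.} \textbf{53}, 139--148 (1986).

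\bibitem{Ho87} G. Horn, Characterization of the predual and ideal structure of a JBW$^*$-triple, \emph{Math. Scand.} \textbf{61}, 117--133 (1987).

\bibitem{Ka83} W. Kaup, A Riemann mapping theorem for bounded symmetric domains in complex Banach spaces, \emph{Math. Z.} \textbf{183}, 503--529 (1983).

\bibitem{Ka97} W. Kaup, On real Cartan factors, \emph{Manuscripta Math.} \textbf{92}, 191--222 (1997).

\bibitem{Lan97} N.P. Landsman, Poisson spaces with a transition probability, \emph{Rev. Math. Phys.} \textbf{9}, 29--57 (1997).

\bibitem{LNW16} C.-W. Leung, C.-K. Ng, N.-C. Wong, Transition probabilities of normal states determine the Jordan structure of a quantum system, \emph{J. Math. Phys.} \textbf{57}, 015212 (2016). Numbering as in arXiv:1510.01487.

\bibitem{Mol02} L. Moln\'ar, On certain automorphisms of sets of partial isometries, \emph{Arch. Math. (Basel)} \textbf{78}, 43--50 (2002).

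\bibitem{PeTTP} A.M. Peralta, Maps preserving triple transition pseudo-probabilities, \emph{RIMS K\^oky\^uroku Bessatsu} \textbf{B93}, 1--28 (2023). Numbering as in arXiv:2204.03463.

\bibitem{Pe23} A.M. Peralta, Preservers of triple transition pseudo-probabilities in connection with orthogonality preservers and surjective isometries, \emph{Results Math.} \textbf{78}, 51 (2023). Numbering as in arXiv:2208.01464.

\bibitem{Wig31} E.P. Wigner, \emph{Gruppentheorie und ihre Anwendung auf die Quantenmechanik der Atomspektren}, Vieweg, Braunschweig, 1931.

\end{thebibliography}

\end{document}
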